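\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathrm E}
\newcommand{\M}{\mathrm M}
\newcommand{\oC}{\mathrm C}
\newcommand{\Rad}{\mathcal R}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RE}{Re}

\title{Melded Morse systems and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelfand, MacPherson and Vilonen showed that Morse theory embeds microlocal perverse sheaves into melded Morse systems, and that the embedding is an equivalence outside codimension two. We give a simpler proof. It rests on Radon inversion, a lemma about segments in the plane, and the maximum principle.
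\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In this paper we reprove the theorem of Gelfand, MacPherson and Vilonen \cite{GMV2} that describes microlocal perverse sheaves by Morse theory.

Let $X$ be a complex manifold of dimension $n$ and $\Lambda\subset T^*X$ a conic Lagrangian subvariety. It is divided into a smooth part $\Lambda^0$, a part $\Lambda^1$ of codimension one, and a remainder $\Lambda^2$. A microlocal perverse sheaf $P$ supported on $\Lambda$ can be pushed forward by a holomorphic function $f$. The result is a perverse sheaf on a disk, defined modulo local systems and singular at the critical values of $f$. Along $\Lambda^0$ there is a single critical value, and one obtains a local system of Morse groups. Along $\Lambda^1$ a perturbation of $f$ has several critical values, and one obtains Picard--Lefschetz maps between the Morse groups. Together these data form a melded Morse system $\nu(P)$. The theorem has two parts.
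\begin{enumerate}
\item The functor $\nu$ is an equivalence outside $\Lambda^2$ (\cite[Theorem 5.1]{GMV2}; our Theorem 5.1).
\item The functor $\nu$ is fully faithful everywhere (\cite[Theorem 6.4]{GMV2}; our Theorem 6.1).
\end{enumerate}

The original proof of (1) uses the generic position theorem \cite{KK}, quantized contact transformations, Waschkies' computation of the stalks by microlocal cut-off \cite{W}, and the braid group action on quivers \cite{GMV1}. Part (2) then needs an extension theorem for morphisms across $\Lambda^2$. The proofs of this that we know use either the perversity of $\mu hom$, as in \cite{GMV2} (see also \cite{CKNS}), or the Cohen--Macaulay property of holonomic microdifferential modules (see \cite{KV}). We use none of these results.

The idea is as follows. Pushing $P$ forward by all the functions $f+(\text{linear})$ at once is a Radon transform, so it loses nothing. On a single disk, a map $u$ of Morse groups comes from a morphism as soon as it does so near each straight segment joining two critical values. Let $\ell$ be the length of the shortest segment on which $u$ fails. Then $-\log\ell$ is a plurisubharmonic function of the linear term. The data on $\Lambda^1$ make it locally bounded above outside codimension two, and the maximum principle then bounds it everywhere. But all segments shrink to a point as the linear term tends to zero. Hence $u$ fails on none of them.

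Several ingredients are borrowed. Radon inversion for sheaves is due to Brylinski \cite{Br}; it is used microlocally in \cite{Be} and \cite{O}. The normalization in \S2 is that of \cite{GMV1}. Lemma 2.1 is a variant, for morphisms and with collinear points allowed, of the description by rectilinear transport in \cite{KSS}. Our use of the shortest segment is close in spirit to the attractor flow arguments of wall-crossing theory \cite{KoS}. We prove what we need of these.

The definition of melded Morse systems involves a choice of test functions, which \cite{GMV2} leaves free. We prove full faithfulness for every choice. For essential surjectivity in (1) we normalize the choice, as explained in \S4. The additional arguments needed at zero covectors are in the appendix.

\section{Microlocal perverse sheaves and test functions}

In this section we fix notation and construct $f_*P$.

Conic means $\C^*$-invariant, and a complex covector is identified with its real part. We write $\Char F$ for the microsupport of a bounded complex $F$, and use the following standard facts \cite[\S5.4 and Theorem 8.4.2]{KS}.
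\begin{itemize}
\item If $g$ is proper on the support of $F$ and $\zeta\in\Char Rg_*F$, then $g^*\zeta\in\Char F$ at some point of the fiber. If $g$ is non-characteristic for $F$, then $\Char g^*F\subset g^*\Char F$.
\item If $\B$ is a closed domain with smooth boundary, then $\Char F_\B\subset\Char F+T^*_{\partial\B}X$ at the non-characteristic points of $\partial\B$.
\item A complex on $W\times Y$, with $W$ a ball, is pulled back from $Y$ if its microsupport has zero $T^*W$-component.
\item A complex with finite-dimensional stalks is $\R$-constructible if and only if its microsupport lies in a closed $\R^+$-invariant subanalytic isotropic set. The microsupport is then itself subanalytic and Lagrangian.
\end{itemize}

The stacks in the theorem are unions over all supports. So we fix a closed conic Lagrangian subvariety $\Lambda$ of a conic open subset of $T^*X$. As in \cite{GMV2}, $\Lambda^0$ is the set of smooth points where $\pi\colon\Lambda\to X$ has locally constant rank, and $\Lambda^1$ is the codimension one stratum. Thus $\Lambda^1$ is a conic manifold of dimension $n-1$, the pair $(\Lambda^0,\Lambda^1)$ satisfies Whitney's conditions, and $\Lambda^2=\Lambda-\Lambda^0-\Lambda^1$ is closed analytic of dimension at most $n-2$.

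A \emph{critical point} of a holomorphic function $f$ is a point $x$ with $df(x)\in\Lambda$. It is \emph{nondegenerate} if $df(x)\in\Lambda^0$ and the graph of $df$ is transverse to $\Lambda^0$ there. We call $f$ \emph{generic} if its critical points are nondegenerate and have distinct values. We call $f$ a \emph{test function} at $x$ if $x$ is an isolated critical point. The \emph{Morse group} of a complex $P$ is then $R\Gamma_{\RE(f-f(x))\ge0}(P)_x$.

Microlocal perverse sheaves supported on $\Lambda$ form a stack $\E$ for the conic topology, and we need only its stalks. An object of $\E_\xi$ is an $\R$-constructible complex $P$ such that, in a conic neighborhood of $\xi$, we have $\Char P\subset\Lambda$ and all Morse groups are in degree zero. (By involutivity $\Char P$ is there a union of components of $\Lambda$.) Morphisms are taken in the quotient of $D^b_{\R\text{-}c}(X)$ by the complexes whose microsupport misses $\C^*\xi$.

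\begin{lemma}
Every $\xi\in\Lambda$ is the differential of a test function.
\end{lemma}

\begin{proof}
In coordinates centered at $\pi(\xi)$, consider $\xi\cdot y+\frac12H(y,y)$ with $H$ symmetric. The map $(H,y)\mapsto(y,\xi+Hy)$ is a submersion for $y\neq0$. So the inverse image of $\Lambda$ there has the dimension of the space of all $H$. For almost every $H$ the critical set is therefore countable, and being analytic it is discrete.
\end{proof}

\begin{lemma}
Let $f$ be a test function at $x$, and let $P$ be $\R$-constructible with $\Char P\subset\Lambda$ in a conic neighborhood of $df(x)$. Let $\rho$ be the squared distance from $x$ in some coordinates. If $y\ne x$ is close to $x$ and $f(y)=f(x)$, then $\lambda\,df(y)+\mu\,d\rho(y)\notin\Char P$ for all nonzero $(\lambda,\mu)\in\C\times\R$.
\end{lemma}

\begin{proof}
For $\mu=0$ this holds because $y$ is not critical. Suppose it fails at points tending to $x$, and normalize $|\lambda|^2+\mu^2=1$. The curve selection lemma gives an arc of such covectors in $\Char P$, with $\mu\neq0$, whose base point tends to $x$. The canonical $1$-form vanishes on the arc, and $f$ is constant on it. So $\rho$ is constant on it, which is absurd.
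\end{proof}

A \emph{family of test functions} is a $C^\infty$ family $f=(f_t)_{t\in T}$ of holomorphic functions near $x$, regarded as a germ at $t_0\in T$, such that $f_{t_0}$ is a test function at $x$. Put $\xi=df_{t_0}(x)$. For $P$ as in Lemma 1.2, choose a small closed ball $\B$ about $x$. Next choose a small disk $D$ about $f_{t_0}(x)$, with coordinate $v$. Finally shrink $T$ so that the set
\[
R=\{(t,f_t(y)) : y\in\B \text{ is critical for } f_t\}
\]
lies in $T\times D$ and is proper over $T$, with finite fibers. Let $\Lambda_f\subset T^*(T\times D)$ consist of the zero section and the covectors $\lambda(dv-d_tf(y))$ at $(t,f_t(y))$, where $y$ is critical and $\lambda\in\C$.

Define $f_*P$ on $T\times D$ as the direct image of $\C_T\boxtimes P_\B$ under $(t,y)\mapsto(t,f_t(y))$. The condition in Lemma 1.2 is open and $\partial\B$ is compact. So the sphere contributes nothing to the direct image estimate, and we obtain the following.
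\begin{enumerate}
\item[(F1)] $\Char f_*P\subset\Lambda_f$. If $\Char P$ misses $\C^*\xi$, then $f_*P$ is locally constant.
\item[(F2)] By proper base change, the vanishing cycles of $(f_*P)_t$ at $c\in D$ in the codirection $\lambda\,dv$ are the sum of the Morse groups of $\lambda f_t$ at the critical points over $c$.
\item[(F3)] Let $\B_j$ be small balls about the critical points of $f_t$ over $c$. Near $(t,c)$, the map $P_\B\to\bigoplus P_{\B_j}$ induces a map of direct images with locally constant cone. Indeed, Lemma 1.2 applies to each $\B_j$, and no critical point over $c$ lies outside them.
\end{enumerate}
By (F1) and (F3), $f_*P$ is independent of $\B$ modulo locally constant complexes, and is a functor of $P\in\E_\xi$.

\section{Perverse sheaves on a disk, and segments}

In this section we determine which maps of vanishing cycles come from morphisms.

Let $\oC_f$ be the category of complexes $K$ on $T\times D$ such that $\Char K\subset\Lambda_f$ and the vanishing cycles of each $K_t$ are finite-dimensional and in degree zero. Morphisms are taken modulo locally constant complexes. Write $p$ for the projection to $T$. Every nonzero covector in $\Lambda_f$ has a nonzero $dv$-component, which gives:
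\begin{enumerate}
\item[($*$)] If $W\subset T$ is open, $\Omega\subset D$ is convex and open, and $R\cap(W\times\Omega)$ is proper over $W$, then $Rp_*(K|_{W\times\Omega})$ is locally constant, with stalks $R\Gamma(\Omega,K_t)$.
\end{enumerate}
To see this, replace $\Omega$, locally on $W$, by a smooth compact convex subset whose interior contains the same critical values, and apply the direct image estimate.

Let $\ov K$ be the fiber of $p^*Rp_*K\to K$. Its stalk at $(t,b)$ is the relative cohomology $R\Gamma(D,b;K_t)$. Retracting $D$ onto a system of paths issuing from $b$ identifies this with the sum of the vanishing cycles at the points of $R_t-\{b\}$. So $\ov K$ is a sheaf, and $K\cong\ov K[1]$ in $\oC_f$. We call $\ov K[1]$ the \emph{normalization} of $K$. Since $Rp_*\ov K=0$, it receives no nonzero map from a locally constant complex. Hence
\[
\Hom_{\oC_f}(K,K')=\Hom(\ov K,\ov{K'}).
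\]

First fix $t$ and drop it from the notation. The vanishing cycles form a local system $\Phi K$ on $R\times\C^*$. We say that a morphism $u\colon\Phi K\to\Phi K'$ \emph{lifts} on a convex open set $\Omega$ if, over $R\cap\Omega$, it is induced by a morphism $K|_\Omega\to K'|_\Omega$ modulo locally constant complexes. This property depends only on $R\cap\Omega$, and it passes to smaller $\Omega$. If $\Omega$ is not mentioned it is $D$.

A \emph{segment} is a straight segment joining two points of $R$. It is \emph{good} if $u$ lifts on a thin convex neighborhood of it, and \emph{bad} otherwise.

\begin{lemma}
The map $u$ lifts on $\Omega$ if and only if every segment in $\Omega$ is good. The lift is unique, and it is an isomorphism if $u$ is.
\end{lemma}

\begin{proof}
We may take $\Omega=D$. Let $b\in D-R$. For each ray $I$ from $b$ that meets $R$, let $\Omega_I$ be a thin convex neighborhood of the part of $I$ between $b$ and the last point of $R$. Retraction onto these rays shows that restriction is an isomorphism
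\[
\ov K\ \cong\ \bigoplus_I\ov{K|_{\Omega_I}}\qquad\text{near } b.
\]
Call $b$ \emph{general} if it lies on no line through two points of $R$. The formula then reads $\ov K_b=\bigoplus_{c\in R}\Phi_cK$. So $u$ defines a map $u_b\colon\ov K_b\to\ov{K'}_b$, which must be the stalk of any lift. For $b$ near $c\in R$, the stalk $\ov K_c$ is the kernel of the projection $\ov K_b\to\Phi_cK$. This proves the last sentence of the lemma.

Suppose that all segments are good. Then $u$ lifts on each $\Omega_I$. This includes the case where $\Omega_I$ contains a single point $c$ of $R$, for then $\ov{K|_{\Omega_I}}$ is the local system $\Phi_cK$ extended by zero across $c$. The sum of these lifts is a morphism $\ov K\to\ov{K'}$ near $b$. By the previous paragraph, applied to each $\Omega_I$, its stalk at every general point $b'$ near $b$ is $u_{b'}$. So these local morphisms glue on $D-R$. The result commutes with the projections to $\Phi_c$, so it extends across $R$ and lifts $u$. The converse is clear.
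\end{proof}

Now let $t$ vary, and let $T^0$ be the open set where $f_t$ is generic. Over $T^0$ the critical values are locally smooth functions $v_i(t)$. The canonical $1$-form vanishes on $\Lambda$, so $dv_i=d_tf(y_i)$, where $y_i$ is the corresponding critical point. Thus over $T^0$ the set $\Lambda_f$ is the union of the zero section and the conormal bundle of $R^0=R|_{T^0}$.

Locally on $T^0$, straighten $R$ by a fiber-preserving diffeomorphism that is a translation near each critical value. Then $K$ becomes a pull-back from one fiber. We refer to this as \emph{local triviality}. It shows that $\Phi K$ is a local system on $R^0\times\C^*$.

Call an open subset of a manifold \emph{large} if it meets every nonempty connected open set in a nonempty connected set.

\begin{lemma}
Let $u\colon\Phi K\to\Phi K'$ be a morphism of local systems on $R^0\times\C^*$.
\begin{enumerate}
\item[(a)] For $W$ and $\Omega$ as in $(*)$, the set of $t$ such that $u_t$ lifts on $\Omega$ is open and closed in $W\cap T^0$.
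\item[(b)] Suppose that $T$ is connected, $T^0$ is large, and $u_t$ lifts for one $t\in T^0$. Then $u$ is induced by a unique morphism $K\to K'$, which is an isomorphism if $u$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Local triviality gives (a). With Lemma 2.1 it also gives a unique lift $\ov K\to\ov{K'}$ over $T^0$. The sets $W\times\Omega$ as in $(*)$, with $W$ a ball, form a basis of $T\times D$. On such a set $p_*\ov K$ is constant, so
\[
\Gamma(W\times\Omega,\ov K)=\Gamma((W\cap T^0)\times\Omega,\ov K).
\]
Thus $\ov K$ and $\ov{K'}$ are the direct images of their restrictions to $T^0\times D$, and the lift extends uniquely. If $u$ is invertible, the same applies to $u^{-1}$.
\end{proof}

Let $Q^0$ be the space of $2$-jets, modulo constants, of functions at nondegenerate critical points. Its points are pairs $(\xi,L)$, where $\xi\in\Lambda^0$ and $L$ is a Lagrangian plane at $\xi$ transverse to $\Lambda^0$ and to the fiber of $\pi$. The fibers of $Q^0\to\Lambda^0$ are connected. By (F2) and local triviality, Morse groups are locally constant in nondegenerate families. The functions with a given $2$-jet form a convex set. So in each degree the Morse groups of $P$ form a local system on $Q^0$.

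\section{The Radon transform}

In this section we show that one family of functions suffices to recover $P$.

Let $f$ be a test function at $x$, with $f(x)=0$ and $df(x)=\xi$. Choose coordinates $y$ centered at $x$. If $\xi\ne0$, take $y_n=f$ and put $m=n-1$. If $\xi=0$, put $m=n$. The \emph{linear family} of $f$ is
\[
f_s=f+s\cdot y=f+s_1y_1+\dots+s_my_m,
\]
with $s$ in a small ball $S\subset\C^m$. We write $\oC_f$ for the corresponding category of germs at $s=0$.

Let $\Sigma$ be the set of pairs $(s,y)$ with $y$ critical for $f_s$, and $\Sigma^0$ its part over $S^0$. The map $(s,y)\mapsto df_s(y)$ identifies $\Sigma$ with a neighborhood of $\xi$ in $\Lambda/\C^*$ if $\xi\neq0$, and in $\Lambda$ if $\xi=0$. So $\Sigma$ has pure dimension $m$ and is a finite branched covering of $S$. This has three consequences.
\begin{enumerate}
\item[(L1)] The non-generic $s$ lie in a hypersurface, and the $s$ for which $df_s$ meets $\Lambda^2$ form an analytic set $Z$ of codimension at least two. Indeed, a critical point on $\Lambda^0$ is nondegenerate where $\Sigma\to S$ is unramified. Two critical values cannot agree on an open set, since $v_i$ and $dv_i=y\cdot ds$ determine the critical point $y$.
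\item[(L2)] A local system on $\Lambda^0$ has the same germs of sections at $\xi$, in the conic topology, as its pull-back to $\Sigma^0\times\C^*$ under $(s,y,\lambda)\mapsto\lambda\,df_s(y)$. If $\xi=0$, one may also use $\Sigma^0\times\{1\}$. This holds because sections extend uniquely across nowhere dense analytic sets and along rays.
\item[(L3)] Let $P$ be as in Lemma 1.2. If its Morse groups for the generic $f_s$ are in degree zero, then $P\in\E_\xi$. Indeed, the $\lambda f_s$ reach every component of $Q^0$ near $\xi$, which settles the nondegenerate test functions. For any other test function, apply $(*)$ to its linear family.
\end{enumerate}

\begin{proposition}
The functor $f_*\colon\E_\xi\to\oC_f$ is fully faithful. It is an equivalence if $\xi\ne0$.
\end{proposition}

\begin{proof}
We assume $\xi\ne0$; the case $\xi=0$ is deduced from this one in the appendix. Regard the $y_i$ as affine coordinates on $\PP=\PP^n$. Then $(s,v)$, standing for the hyperplane $\{f_s=v\}$, are affine coordinates on the dual space $\PP^\vee$. Let $p_1,p_2$ be the projections of the incidence variety to $\PP$ and $\PP^\vee$. Put $\Rad=Rp_{2*}p_1^*$ and $\Rad^\vee=Rp_{1*}p_2^*$. Then $f_*P=\Rad(P_\B)$ near the origin.

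The kernel of $\Rad^\vee\Rad$ at $(y,y')$ is the cohomology of the space of hyperplanes through $y$ and $y'$. This space is $\PP^{n-2}$ off the diagonal and $\PP^{n-1}$ on it. So the powers of the hyperplane class map $\bigoplus_{k=0}^{n-2}\C[-2k]$ to the kernel, with cone $\C_{\rm diag}[2-2n]$. By symmetry, $\Rad$ and $\Rad^\vee[2n-2]$ are mutually inverse modulo constant complexes.

Off the zero sections, the estimates of \S1 show that these functors move microsupports by the Legendre transformation
\[
\chi\colon\ \lambda\,df_s(y)\longmapsto\lambda(dv-y\cdot ds)\ \text{ at }(s,f_s(y))
\]
and by its inverse. Let $O=\chi(\C^*\xi)$ be the punctured line $\C^*dv$ over the origin. Let $\mathcal D$ be the quotient of $D^b_{\R\text{-}c}(\PP^\vee)$ by the complexes whose microsupport misses $O$. Then $\Rad\colon\E_\xi\to\mathcal D$ is fully faithful. It factors as
\[
\E_\xi\xrightarrow{\ f_*\ }\oC_f\xrightarrow{\ \iota\ }\mathcal D,
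\]
where $\iota$ cuts off the normalization, which is constructible, to a small ball about the origin.

To see that $f_*$ is fully faithful it now suffices to show that $\iota$ is faithful. A morphism killed by $\iota$ factors through a complex whose microsupport misses a conic neighborhood of $O$. By local triviality, the vanishing cycles of $K_s$ for generic $s$ are the Morse groups of $K$ for the functions $\lambda(v-v_i(s))$ on $S\times D$. For small $s$ the differentials of these functions lie in that neighborhood. So the morphism is zero on $\Phi$, and it is zero by Lemma 2.2(b).

Finally, let $K\in\oC_f$ and put $P=\Rad^\vee(\iota K)[2n-2]$. Then $\Char P\subset\Lambda$ near $\C^*\xi$, and near the origin $\Rad P\cong K$ modulo constant complexes. Consider the cone of $\Rad P\to\Rad(P_\B)$. By (F1), its microsupport near the origin lies in $\Lambda_f$, whose fiber over the origin is $O\cup\{0\}$. Its microsupport also misses $O$, because it is the transform of a complex vanishing near $x$. So the cone is locally constant near the origin. Hence $f_*P\cong K$, and $P\in\E_\xi$ by (L3).
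\end{proof}

\section{Melded Morse systems}

In this section we recall the stack $\M$ and the morphism $\nu$, in two steps.

\medskip\noindent\textbf{Step 0.}
A \emph{Morse system} on a conic open set $U$ is a local system $A$ of finite rank on the part of $Q^0$ over $U$ whose tensor product with the Maslov local system descends to $\Lambda^0$. The Maslov system has rank one, so $\mathcal Hom(A,A')$ descends to $\Lambda^0$. We use nothing else about it.

The Morse groups of $P\in\E(U)$ form a Morse system $\nu^0P$; the Maslov twist is the tangential Morse data of \cite{GM}. For a family $f$, let $A_f$ be the pull-back of $A$ to $R^0\times\C^*$ by the $2$-jets of the functions $\lambda f_t$. By (F2), $\Phi(f_*P)=(\nu^0P)_f$.

\begin{proposition}
Let $f_s$ be the linear family of a test function with differential $\xi$.
\begin{enumerate}
\item[(a)] The functor $\nu^0$ is faithful on $\E_\xi$. A morphism $u\colon\nu^0P\to\nu^0P'$ comes from $\E_\xi$ provided that $u_s$ lifts for one generic $s$.
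\item[(b)] Let $A$ be a Morse system near $\xi$, and let $K\in\oC_f$ be given with an isomorphism $\Phi K\cong A_f$. Then there are $P\in\E_\xi$ and an isomorphism $\nu^0P\cong A$ that lifts to $f_*P\cong K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (L2), germs of morphisms $A\to A'$ are the same as germs of morphisms $A_f\to A'_f$. So (a) follows from Lemma 2.2(b) and Proposition 3.1. For $\xi\ne0$, (b) follows from Proposition 3.1 as well. For $\xi=0$ see the appendix.
\end{proof}

\noindent\textbf{Step 1.}
Let $N$ be the space of pairs $(\xi,L)$, where $\xi\in\Lambda^1$ and $L$ is a Lagrangian plane at $\xi$ transverse to the fiber of $\pi$ and to all limits of tangent planes of $\Lambda^0$. By Whitney's conditions, each limit is spanned by $T_\xi\Lambda^1$ and a line in the fiber of the normal cone. That fiber is one-dimensional \cite{H}, so there are finitely many limits. Thus $N\to\Lambda^1$ is open, with nonempty connected fibers.

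Let $\ov Q^1$ be the line bundle over $N$ with fiber $T_\xi T^*X/(L\oplus T_\xi\Lambda^1)$, and identify $N$ with its zero section. Write its points as $q=(\xi,L,\eta)$, and represent $\eta$ by a vector in $T^*_{\pi(\xi)}X$ using a smooth splitting. For $q$ near $N$, choose holomorphic functions $\phi_q$ near $\pi(\xi)$, depending smoothly on $q$, such that
\[
d\phi_q(\pi(\xi))=\xi+\eta,\qquad\text{and $\phi_{(\xi,L,0)}$ has $2$-jet $(\xi,L)$.}
\]

\begin{lemma}
Near each point $q_0=(\xi,L,0)$ of $N$, the generic members of $\phi$ form a large set.
\end{lemma}

\begin{proof}
We have $T_\xi T^*X=L\oplus T_\xi\Lambda^1\oplus\C\eta$ for $\eta\neq0$. So, by the implicit function theorem, the graph of $d\phi_q$ meets $\Lambda^1$ only when $\eta=0$. For $\eta\ne0$ all critical points are then nondegenerate, by the condition on $L$.

The same decomposition shows that $q\mapsto d\phi_q(x)$ is a submersion at $q_0$, where $x=\pi(\xi)$. Let $y_i\ne y_j$ be critical points. Then $d(v_i-v_j)=d_q\phi(y_i)-d_q\phi(y_j)$ is the pairing of $y_i-y_j$ with the average of $\partial_q\,d\phi_q$ over $[y_i,y_j]$. This average is surjective, so $v_i-v_j$ is a submersion to $\C$. The generic set is thus obtained by removing $N$ and then a locally finite union of submanifolds, all of real codimension two.
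\end{proof}

\begin{definition}
A \emph{melded Morse system} on $U$ is a triple $(A,B,\gamma)$. Here $A$ is a Morse system on $U$, $B$ is an object of $\oC_\phi$, and $\gamma\colon A_\phi\cong\Phi B$ is an isomorphism over the generic members. Both $B$ and $\gamma$ are taken as germs along the part $N(U)$ of $N$ over $U$. Morphisms are pairs of morphisms compatible with $\gamma$. These categories form a stack $\M$, and $\nu\colon\E\to\M$ is given by $\nu(P)=(\nu^0P,\phi_*P,\mathrm{id})$.
\end{definition}

By Lemmas 2.2(b) and 4.2, a morphism in $\M$ is determined by its first component.

\medskip\noindent\textbf{Remarks on Definition 4.3.}
This is \cite[Definition 4.3]{GMV2}, with germs in place of the small constants used there. In that paper $A$ and $\gamma$ are phrased through families with one singular point, which amount to their vanishing cycles. All $\phi_q$ with $\eta\neq0$ are taken there to be generic; Lemma 4.2 makes this unnecessary.

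In a chart one may take the $\phi_q$ to be polynomials of degree at most two, as in \cite[Lemma 4.1]{GMV2}, with Hessian given by $L$. We normalize the free choice of $\phi$ by asking that \emph{each fiber of $N\to\Lambda^1$ contain a point near which $\phi$ has this form in some chart}. This can always be arranged. Take smooth sections of $N$ over a locally finite cover of $\Lambda^1$ by small compact sets. In general position they are disjoint, since the fibers have dimension $n(n+1)/2>\dim\Lambda^1$. Use polynomials near these sections, and patch by a partition of unity on $N$. Only the last two paragraphs of \S5 use this normalization.

\section{Equivalence outside codimension two}

\begin{theorem}
For every conic open set $U$, the functor $\nu\colon\E(U-\Lambda^2)\to\M(U-\Lambda^2)$ is an equivalence.
\end{theorem}

\begin{proof}
We may check this on the stalk at $\xi\in\Lambda^0\cup\Lambda^1$. Faithfulness is Proposition 4.1(a).

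Let $\xi\in\Lambda^0$, and take a nondegenerate test function $f$. Each $f_s$ has one critical value, so there are no segments and every $u$ lifts. Given $A$, regard $A_f$ as a local system on $S\times D-R$. Its extension by zero, shifted by $[1]$, is an object $K$ with $\Phi K=A_f$. Proposition 4.1 finishes this case.

Let $\xi\in\Lambda^1$. Choose $q_0\in N$ over $\xi$, and put $f=\phi_{q_0}$. Let $u$ be the first component of a morphism $\nu P\to\nu P'$. Consider the family $\phi_q+s\cdot y$, with $q$ in a small ball about $q_0$ and $s\in S$. By the argument for (L1), the generic $s$ form a nonempty connected set for each $q$. So the open set of generic pairs $(q,s)$ is connected. It contains pairs $(q,0)$ by Lemma 4.2, and $u$ lifts at these by hypothesis. By Lemma 2.2(a), $u$ lifts at the generic pairs $(q_0,s)$. Proposition 4.1(a) shows that $\nu$ is full.

Now let $(A,B,\gamma)\in\M_\xi$, and choose $q_0$ so that $\phi$ is quadratic near it. The map $q\mapsto\phi_q$ is a local diffeomorphism at $q_0$ onto the polynomials of degree at most two modulo constants. Adding constants only translates the disk, so a linear family of $f$ is a subfamily of $\phi$. The restriction $K$ of $B$ to it is non-characteristic, hence lies in $\oC_f$. Proposition 4.1(b) gives $P$ and $u\colon\nu^0P\cong A$ on a conic neighborhood $V$ of $\xi$. We may assume that $V\cap\Lambda^1$, and hence $N(V)$, is connected.

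Consider the points of $N(V)$ near which $\gamma\circ u$ lifts to an isomorphism $\phi_*P\cong B$. By Lemmas 2.2(b) and 4.2, applied to small balls, this set is open and closed and contains $q_0$. So it is all of $N(V)$. The lifts are unique, so they glue, and $\nu(P)\cong(A,B,\gamma)$.
\end{proof}

\section{The embedding theorem}

In this section we extend morphisms across $\Lambda^2$.

\begin{theorem}
For every conic open set $U$, the functor $\nu\colon\E(U)\to\M(U)$ is fully faithful.
\end{theorem}

\begin{proof}
By Theorem 5.1 it suffices to treat the stalk at $\xi\in\Lambda^2$. Choose a test function $f$ with differential $\xi$ (Lemma 1.1), and let $u$ be the first component of a morphism $\nu P\to\nu P'$. By Proposition 4.1(a) and Lemma 2.1, we need only find one generic $s$ at which all segments are good for $u$.

Let $\Delta\subset S$ be a hypersurface containing the non-generic points. For $s\notin\Delta$, let $\ell(s)\in(0,\infty]$ be the length of the shortest bad segment, with $\ell(s)=\infty$ if there is none.

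\emph{The function $-\log\ell$ is plurisubharmonic on $S-\Delta$.} Fix $s$, and a thin convex neighborhood $\Omega_I$ of each segment $I$ at $s$. By Lemma 2.2(a), for $s'$ near $s$, the map $u_{s'}$ lifts on $\Omega_I$ exactly when $I$ is good. In particular good segments stay good, so $-\log\ell$ is upper semicontinuous. Now let $I=[v_i(s),v_j(s)]$ be a shortest bad segment. By Lemma 2.1, $\Omega_I$ contains a bad segment at $s'$. Among the critical values in $\Omega_I$, the pair $v_i(s'),v_j(s')$ is still the farthest apart. Hence
\[
-\log\ell(s')\ \ge\ -\log|v_i(s')-v_j(s')|,\qquad\text{with equality at } s'=s.
\]
The right side is pluriharmonic, so $-\log\ell$ satisfies the sub-mean value inequality at $s$.

\emph{It is bounded above near each point $s_1\notin Z$,} with $Z$ as in (L1). At every critical point of $f_{s_1}$ the differential lies in $\Lambda^0\cup\Lambda^1$. Near these covectors $u$ comes from a morphism in $\E$, by Theorem 5.1. So, by (F3), each critical value of $f_{s_1}$ is the center of a disk on which $u_s$ lifts for all generic $s$ near $s_1$. A bad segment must therefore have its ends near two different critical values of $f_{s_1}$, and its length is bounded below.

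Take a complex line through $0$ not contained in $\Delta$, and in it a small closed disk $\delta$ centered at $0$ whose boundary misses $\Delta$. On a neighborhood of $\partial\delta$ the critical values are at least some $\epsilon>0$ apart, so $\ell\ge\epsilon$ there. Since $Z$ has codimension at least two, $a+\delta$ misses $Z$ for almost all small $a$. Choose such an $a\notin\Delta$, so small that $a+\partial\delta$ misses $\Delta$ and lies in that neighborhood, and that all segments at $a$ are shorter than $\epsilon$. This is possible because $f_0$ has only one critical value.

The disk $a+\delta$ meets $\Delta$ in finitely many points. Away from them $-\log\ell$ is subharmonic, and near them it is bounded above, so they are removable singularities. The maximum principle gives $\ell(a)\ge\epsilon$. Hence no segment at $a$ is bad.
\end{proof}

\section*{Appendix on the zero section}

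Here $\xi$ is the zero covector at $x$, so $\E_\xi$ consists of germs of perverse sheaves \cite[Theorem 10.3.12]{KS}. We complete the proofs of Propositions 3.1 and 4.1(b) by the usual device of adding a variable.

\subsection*{1. Adding a variable}
Let $z$ be the last coordinate on $X\times\C$, and $i$ the inclusion of $\{z=0\}$. Let $\widehat\E$ be the stalk at $dz$ of microlocal perverse sheaves supported on $\Lambda\times T^*_0\C$. The test function $\hat f=z+f$ has linear family $z+f_s$, and $\hat f_*i_*=f_*$. By the case already proved, $\hat f_*\colon\widehat\E\to\oC_f$ is an equivalence.

For $\tau\in\C^*$, let $\mathcal D_\tau$ be the quotient of $D^b(X\times\C)$ by the complexes whose microsupport misses the single covector $\tau dz$ at $(x,0)$. Put
\[
G_\tau F=i^*R\Gamma_{\RE\tau z\ge0}F.
\]
By the definition of microsupport, $G_\tau$ is a functor from $\mathcal D_\tau$ to germs of complexes at $x$. Clearly $G_\tau i_*=\mathrm{id}$.

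Conversely, suppose that $\Char F\subset\{z=0\}$ near $\tau dz$. Then $F\cong i_*G_\tau F$ naturally in $\mathcal D_\tau$ (compare \cite[Proposition 6.6.1]{KS}). To see this, take $\tau=1$ and consider, near $(x,0)$, the maps
\[
F\longleftarrow R\Gamma_{\RE z\ge0}F\longrightarrow(R\Gamma_{\RE z\ge0}F)_{\RE z=0}=i_*G_1F.
\]
Up to shift, their cones are the direct image of $F|_{\RE z<0}$ and the extension by zero of $F|_{\RE z>0}$. By \cite[Theorem 6.3.1]{KS}, a covector in the microsupport of either is a limit of covectors $\zeta_k-c_k\,dz$, with $c_k\ge0$ and $\zeta_k\in\Char F$ lying over $\RE z\ne0$. The limit cannot be $dz$, since then $\zeta_k/(1+c_k)\to dz$.

\subsection*{2. Morphisms}
The functor $i_*\colon\E_\xi\to\widehat\E$ is faithful, because $G_1i_*=\mathrm{id}$. A morphism $a\colon i_*P\to i_*P'$ agrees with $i_*G_1a$ in $\mathcal D_1$. So the two act in the same way on the Morse groups of $z+f_s$ for small $s$, and hence on $\Phi$. They are therefore equal in $\widehat\E\cong\oC_f$. This completes Proposition 3.1, and with it everything used for full faithfulness in \S\S5 and 6.

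\subsection*{3. Objects}
Let $A$ and $K$ be as in Proposition 4.1(b), and write $K=\hat f_*F$. Since $F\cong i_*G_\tau F$ in $\mathcal D_\tau$, the complex $G_\tau F$ has microsupport in $\Lambda$, and it is perverse by (L3). Put $P=G_1F$ and $K'=f_*P$. The isomorphism $w\colon i_*P\cong F$ in $\mathcal D_1$ identifies $\nu^0P$ with $A$ over $\Sigma^0\times\{1\}$. By (L2) this extends to $u\colon\nu^0P\cong A$. It remains to lift $u$ to a morphism $K'\to K$.

Take $K$ and $K'$ normalized, and let $H=\mu hom(K',K)$. We use the following general properties of $\mu hom$ \cite[\S\S4.3, 4.4, 5.4, 8.5 and Theorem 6.1.2]{KS}.
\begin{itemize}
\item $H$ is complex constructible, $\R^+$-conic, and supported in $\Char K$. So it is locally constant on the punctured line $O=\C^*dv$ over the origin.
\item The stalk of $\mathcal H^k(H)$ at a covector is $\Hom(K',K[k])$ in the derived category localized at that covector.
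\item The direct image of $H$ from the complement of the zero section is the cone of $R\mathcal Hom(K',\C)\otimes K\to R\mathcal Hom(K',K)$.
\end{itemize}
The stalk of $K$ at the origin is zero, because $R_0=\{0\}$. So the third property gives $\Hom_{\oC_f}(K',K)=H^0(O,H)$.

By the second property, Radon inversion, and part 1 above, the stalk of $\mathcal H^k(H)$ at $\tau dv$ is the space of germs of morphisms $P\to G_\tau F[k]$. It vanishes for $k<0$, so $H^0(O,H)=\Gamma(O,\mathcal H^0(H))$. For $k=0$ its elements are determined by their action on Morse groups, by part 2.

Continue the germ $w$ of $\mathcal H^0(H)$ along $O$. Near each point the continuation is represented by one morphism, which induces a map of the local systems $\Phi$. So every continuation of $w$ again induces $u$. Hence $w$ is single-valued, and it is the required morphism $K'\to K$. It is an isomorphism by Lemma 2.2(b).

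\end{document}
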